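\documentclass[11pt,a4paper,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{{\Large A Short Proof of the Multicolor Size-Ramsey Bounds for Cycles}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The size-Ramsey number $\hat{R}(C_n,r)$ is the least number of edges in a graph
all of whose $r$-edge colorings contain a monochromatic cycle of length $n$.
Javadi and Miralaei proved that $\hat{R}(C_n,r)/n$ lies between $\Omega(r^2)$
and $O(r^{120}\log^2r)$ for even $n$, and between $\Omega(2^r)$ and
$O(2^{16r^2+2\log r})$ for odd $n$.

\noindent
We give a short proof of this theorem for all $n\geq3$ and $r\geq2$. The same
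four lemmas serve both parities, and the only result quoted is Chernoff's
inequality. The proof also gives more. For even $n$ it yields
$\hat{R}(C_n,r)=O(r^{2+4/(n-2)}\log r)n$, and for odd $n\geq10r^2$ it places
$\hat{R}(C_n,r)$ between $\Omega(4^r)n$ and $O(r^34^r)n$.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
For graphs $G$ and $H$, the notation $G\longrightarrow(H)_r$ means that every
coloring of the edges of $G$ with $r$ colors produces a monochromatic copy of
$H$. The least number of vertices of such a graph $G$ is the \textit{Ramsey
number} $R(H,r)$, and the least number of edges is the \textit{size-Ramsey
number} $\hat{R}(H,r)$. Taking $G$ to be complete shows that
\begin{equation}\label{trivial}
\hat{R}(H,r)\leq\binom{R(H,r)}{2}.
\end{equation}
We also write $G\longrightarrow_{1/r}H$ if every subgraph of $G$ with at least
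$e(G)/r$ edges contains $H$. This implies $G\longrightarrow(H)_r$, as one sees by
looking at a largest color class.

Size-Ramsey numbers go back to Erd\H{o}s, Faudree, Rousseau and Schelp
\cite{EFRS}. Beck \cite{Beck} showed that $\hat{R}(P_n,2)$ is linear in $n$,
where $P_n$ is the path on $n$ vertices. For $r$ colors and large $n$, Dudek and
Pra\l at \cite{DP} proved $\hat{R}(P_n,r)=\Omega(r^2)n$, and Krivelevich
\cite{Kri} proved $\hat{R}(P_n,r)=O(r^2\log r)n$. Beke, Li and Sahasrabudhe
\cite{BLS} showed that the latter bound has the right order.

For cycles, linearity in $n$ was obtained by Haxell, Kohayakawa and \L uczak
\cite{HKL} with the regularity lemma, and by Javadi, Khoeini, Omidi and
Pokrovskiy \cite{JKOP} without it. Javadi and Miralaei \cite{JM} then found that
the dependence on $r$ is governed by the parity of $n$. Their theorem states
that, for absolute constants $c_1,c_2>0$,
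\begin{align}
c_1r^2n&\leq\hat{R}(C_n,r)\leq c_2r^{120}(\log^2r)\,n
  &&\text{for even }n,\label{JMeven}\\
c_12^rn&\leq\hat{R}(C_n,r)\leq c_22^{16r^2+2\log r}\,n
  &&\text{for odd }n,\label{JModd}
\end{align}
and for large even $n$ their upper bound comes from a bipartite graph $G$ with
$G\longrightarrow_{1/r}C_n$. Their proof relies on theorems for embedding trees
and forests in expanders. Brada\v{c}, Dragani\'c and Sudakov \cite{BDS} lowered
the upper bound in \eqref{JModd} to $2^{O(r)}n$ for $n\geq n_0(r)$, by placing
gadgets on the edges of a random hypergraph of large girth. Recently, Wang and
Wang \cite{WW} proved that $\hat{R}(C_n,r)=\Theta(r^2\log r)n$ for even
$n\geq200\ln r$.

The purpose of this paper is to give a short and self-contained proof of
\eqref{JMeven} and \eqref{JModd}. We show that there is an absolute constant $c$
such that, for all $r\geq2$ and $n\geq3$,
\begin{align}
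\frac{r^2n}{50}&\leq\hat{R}(C_n,r)\leq c\,r^{2+4/(n-2)}(\log r)\,n
  &&\text{for even }n,\label{neweven}\\
\frac{4^rn}{50}&\leq\hat{R}(C_n,r)\leq
  \begin{cases}
  c\,r^34^rn&\text{if }n\geq10r^2,\\
  (10r^3)^{2r}&\text{if }n<10r^2,
  \end{cases}
  &&\text{for odd }n.\label{newodd}
\end{align}
For even $n$ we again obtain a bipartite graph $G$ with
$G\longrightarrow_{1/r}C_n$. The exponent of $r$ in \eqref{neweven} is at most
$4$, and $(10r^3)^{2r}\leq2^{8r^2}$, so \eqref{JMeven} and \eqref{JModd} follow.
So do the upper bounds quoted above from \cite{BDS} and \cite{WW}. Moreover,
\eqref{newodd} shows that the base of the exponential for long odd cycles is
$4$, which to our knowledge is new.

The closest earlier argument is that of Wang and Wang \cite{WW}, and we share its
frame. The host graph is random, and the cycle consists of a path in the layers
of a breadth-first search tree, closed up through a deepest common ancestor. This
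way of closing cycles is due to Bondy and Simonovits \cite{BS} and Verstra\"ete
\cite{Ver}. Our proof is simpler in two respects.

First, the heart of the matter is to find a path of exactly the right length
between different branches of the tree. In \cite{WW}, this takes Krivelevich's
theorem on long cycles in expanders \cite{Kri} and a lemma of Gao, Huo and Ma
\cite{GHM}, which in turn rests on the lemma on cycles with a chord from
\cite{BS,Ver}. We need none of these three results. We find one long path, and
observe that either of two neighbors of its first vertex can be put in front of
it (Lemma~\ref{layer}). This works for both parities, so odd cycles require
neither tree embeddings nor gadgets.

Second, we analyze $C_n$-free graphs with no reference to the host graph. As a
result, the random graph has to be examined only on sets of the single size $6n$
(Lemma~\ref{host}), whereas \cite{BDS} and \cite{WW} need it to be sparse at all
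smaller scales as well.

The other ingredients are known. The use of depth-first search to find long paths
follows \cite{BKS,Kri}. Growing a ball and keeping every second layer is an idea
from \cite{EFRScycle}. Colors are treated one at a time in \cite{JM}, and
distance layers have been used to find monochromatic odd cycles in complete
graphs in \cite{ACJMR,GH}. Our lower bounds begin with the usual separation of
the vertices by degree, as in \cite{DeB,Kri}.

\subsection{Conventions and Notations}
Throughout, $n\geq3$ is the length of the cycle, and all implied constants are
absolute. The numbers of vertices and edges of a graph $G$ are $|G|$ and $e(G)$.
For $S\subseteq V(G)$, we let $G[S]$ be the subgraph induced by $S$ and put
$e_G(S)=e(G[S])$. The set $N_G[S]$ consists of $S$ together with all neighbors of
its vertices. The length of a path or a walk is its number of edges. A graph is
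\textit{$C_n$-free} if it has no cycle of length exactly $n$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Tools}
This section contains the four lemmas behind the upper bounds. The first one
supplies the host graph. It uses the following case of
\cite[Corollary~2.3]{JLR}.

\begin{theorem}[Chernoff's inequality]\label{chernoff}
A binomial random variable $X$ with mean $\mu$ satisfies
$\mathbb{P}(|X-\mu|>\mu/2)\leq2e^{-\mu/12}$.
\end{theorem}

\begin{lemma}\label{host}
Let $K\geq6$ be an integer, $N=Kn$ and $p=\min\{1,(5\ln K)/n\}$. There is a graph
$G$ on $N$ vertices such that
\begin{equation}\label{density}
p|U|^2/5\leq e_G(U)\leq p|U|^2
\quad\text{for all }U\subseteq V(G)\text{ with }|U|\geq6n.
\end{equation}
In particular, $e(G)\leq5K^2(\ln K)\,n$.
\end{lemma}
\begin{proof}
Call $e_G(U)/\binom{|U|}{2}$ the density of $U$. The density of a set with at
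least $6n$ vertices is the average of the densities of its subsets of size $6n$.
So it suffices to find $G$ in which every set of size $6n$ has density between
$p/2$ and $3p/2$.

If $p=1$, take the complete graph. Otherwise, choose each edge independently with
probability $p$. The expected number of edges in a given set of size $6n$ is
$p\binom{6n}{2}\geq17pn^2=85n\ln K$, so by Theorem~\ref{chernoff} this set fails
with probability at most $2K^{-7n}$. There are
$\binom{Kn}{6n}\leq(eK/6)^{6n}\leq K^{6n}$ such sets. Since $2K^{-n}<1$, with
positive probability none of them fails.
\end{proof}

The remaining three lemmas are deterministic and concern the following notion.

\begin{definition}
A graph $J$ with at least one vertex is an \textit{expander} if $|N_J[S]|>3|S|$
for all $S\subseteq V(J)$ with $1\leq|S|\leq n$. A graph is \textit{thin} if none
of its subgraphs is an expander.
\end{definition}

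Subgraphs of thin graphs are thin. Since each component of an expander is an
expander, vertex-disjoint unions of thin graphs are thin as well.

\begin{lemma}\label{cover}
For every thin graph $F$ there are at most $\lceil|F|/n\rceil$ sets, each with at
most $6n$ vertices, such that every edge of $F$ lies inside one of them.
\end{lemma}
\begin{proof}
As long as vertices remain, the current graph has a set $S$ with $1\leq|S|\leq n$
and $|N[S]|\leq3|S|$. Deleting $S$ removes only edges inside $N[S]$. Delete such
sets until at least $n$ vertices have been deleted or none remain. At most $2n$
vertices have then been deleted, so all removed edges lie inside one set of at
most $6n$ vertices. After at most $\lceil|F|/n\rceil$ such rounds nothing is
left.
\end{proof}

Enlarging these sets to size $6n$ and applying \eqref{density}, we see that in
the graph $G$ of Lemma~\ref{host},
\begin{equation}\label{thinbound}
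e(F)\leq36pn^2\,\lceil|F|/n\rceil
\quad\text{for every thin subgraph }F\text{ of }G.
\end{equation}

It remains to find large thin subgraphs in $C_n$-free graphs. Given a graph $H$
and a vertex $v$, let $L_i$ be the set of vertices at distance $i$ from $v$. The
\textit{layers} $H_0,H_1,\ldots$ of $H$ around $v$ are defined as follows. If $n$
is odd, then $H_i=H[L_i]$. If $n$ is even, then $H_i$ is the bipartite graph with
parts $L_i$ and $L_{i+1}$ that has all edges of $H$ between them. The next lemma
is the main step of the proof.

\begin{lemma}\label{layer}
If $H$ is $C_n$-free and $0\leq i<n/2$, then the layer $H_i$ around any vertex
$v$ is thin.
\end{lemma}
\begin{proof}
Suppose that $H_i$ contains an expander $J$. We may assume that $J$ is connected.
Put $X=V(J)\cap L_i$. If $n$ is odd, then $X=V(J)$, and if $n$ is even, then $X$
is one side of the bipartite graph $J$. Applying the definition of an expander to
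single vertices shows that $J$ has minimum degree at least $3$. In particular,
$|X|\geq2$.

\begin{claim}\label{path}
If $x,y,z$ are distinct vertices of $J$ and $1\leq\ell\leq n$, then $J$ has a
path on $\ell$ vertices that starts at $z$ and avoids $x$ and $y$.
\end{claim}
To prove the claim, start with the one-vertex path $P=z$ and with $S=\emptyset$.
If the last vertex of $P$ has a neighbor in $J$ outside $S\cup V(P)\cup\{x,y\}$,
append one such neighbor to $P$. Otherwise, move the last vertex from $P$ to $S$.
At all times,
\[
N_J[S]\subseteq S\cup V(P)\cup\{x,y\}.
\]
Each step increases $2|S|+|P|$, so we may continue until the first time that
$|P|=\ell$, or $P$ is empty, or $|S|=n$. If $P$ is empty, then $1\leq|S|\leq n$
and $|N_J[S]|\leq|S|+2\leq3|S|$. If $|S|=n$, then $|N_J[S]|\leq2n+2\leq3|S|$.
Neither can happen in an expander. Hence $|P|=\ell$, and the claim follows.

\medskip
Now fix a breadth-first search tree $T$ of the component of $v$ in $H$, rooted at
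$v$. Let $w$ be the deepest common ancestor of $X$ in $T$. Since $|X|\geq2$, we
have $w\in L_{i-h}$ for some $h$ with $1\leq h\leq i$. Label each $x\in X$ by the
child of $w$ on the path from $w$ to $x$ in $T$. By the choice of $w$, at least
two labels occur. Put $\ell=n-2h$, so that $1\leq\ell\leq n$.
\begin{itemize}
\item[(a)] \textit{A path of length $\ell$ in $J$ that starts in $X$ ends at a
vertex of $X$ with the same label.}

The path ends in $X$, since $\ell$ is even when $n$ is even. If its ends had
different labels, then $T$ would join them by a path of length $2h$ through $w$.
The inner vertices of that path lie in $L_0\cup\dots\cup L_{i-1}$, and so outside
$J$. The two paths together would form a copy of $C_n$.

\item[(b)] \textit{A walk of even length in $J$ that starts in $X$ ends at a
vertex of $X$ with the same label.}

Every second vertex of the walk is in $X$, so it is enough to consider distinct
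$x,y\in X$ with a common neighbor $z$ in $J$. Let $P$ be the path given by
Claim~\ref{path}. Then both $xP$ and $yP$ are paths of length $\ell$. By (a),
both $x$ and $y$ have the label of the last vertex of $P$.
\end{itemize}
Finally, fix a path of length $\ell$ in $J$ with ends $x,u\in X$. Such a path
exists by the construction in (b), since a neighbor of a vertex of $X$ has at
least three neighbors in $X$. Every vertex of $X$ is joined to $x$ by a walk in
$J$. If $n$ is even, this walk has even length. If $n$ is odd, then $\ell$ is
odd, so either this walk or its continuation along the path to $u$ has even
length. By (a) and (b), all vertices of $X$ have the same label, a contradiction.
\end{proof}

Our last lemma assembles many layers into one thin subgraph.

\begin{lemma}\label{large}
Let $H$ be a $C_n$-free graph with at most $N$ vertices, and let
$\lambda=N^{2/n}$.
\begin{itemize}
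\item[{\rm(i)}] If $n$ is even and $H$ is bipartite, then $H$ has a thin subgraph
with at least $e(H)/(2\lambda)$ edges.
\item[{\rm(ii)}] If $n$ is odd, then $H$ has a thin induced subgraph with at
least $|H|/(2\lambda)$ vertices.
\end{itemize}
\end{lemma}
\begin{proof}
Let the \textit{weight} of a graph be its number of edges in case (i) and its
number of vertices in case (ii). We keep $N$ fixed and use induction on the
weight of $H$, the case of weight $0$ being trivial.

Take the layers around a vertex of maximum degree, and let $a_j$ be the total
weight of $H_0,\ldots,H_j$. In both cases $a_0\geq1$, and $H$ has weight at most
$Na_0$. So there is an integer $i$ with $0\leq i<n/2$ and
$a_{i+1}\leq\lambda a_i$, as otherwise
$a_{\lceil n/2\rceil}>\lambda^{n/2}a_0=Na_0$.

Among $H_0,\ldots,H_i$, take the layers of even index or those of odd index,
whichever weigh more, and let $F$ be their union. These layers are
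vertex-disjoint, so $F$ is thin by Lemma~\ref{layer}. Its weight is at least
$a_i/2\geq a_{i+1}/(2\lambda)$.

Now delete $L_0\cup\dots\cup L_{i+1}$ from $H$. This removes all vertices of $F$
and lowers the weight by exactly $a_{i+1}$. (In case (i) we use that no $L_j$
contains an edge, as $H$ is bipartite.) Let $F'$ be the thin subgraph that the
induction hypothesis gives in the remaining graph. Then $F\cup F'$ is thin and
has the required weight. In case (ii) it is also induced, because all neighbors
of a vertex of $L_j$ lie in $L_{j-1}\cup L_j\cup L_{j+1}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Multicolor size-Ramsey number of even cycles}
Here we prove \eqref{neweven}. The upper bound comes from comparing
Lemma~\ref{large}(i) with \eqref{thinbound}.

\begin{theorem}\label{even}
For every $r\geq2$ and every even $n\geq4$, there is a bipartite graph $G'$ with
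$O(r^{2+4/(n-2)}\log r)n$ edges such that $G'\longrightarrow_{1/r}C_n$.
\end{theorem}
\begin{proof}
Let $G$, $N$ and $p$ be as in Lemma~\ref{host} with
$K=\lceil(1500r)^{n/(n-2)}\rceil$. Since $n/(n-2)\leq2$, we have
$e(G)\leq5K^2(\ln K)n=O(r^{2+4/(n-2)}\log r)n$. A random bipartition separates
the ends of each edge with probability $1/2$, so $G$ has a bipartite subgraph
$G'$ with $e(G')\geq e(G)/2\geq pN^2/10$.

Suppose that $H\subseteq G'$ is $C_n$-free and $e(H)\geq e(G')/r$. Put
$\lambda=N^{2/n}$, and let $F$ be the thin subgraph of $H$ given by
Lemma~\ref{large}(i). By \eqref{thinbound},
\[
\frac{pK^2n^2}{20r\lambda}\leq\frac{e(H)}{2\lambda}\leq e(F)\leq36pn^2K.
\]
Thus $K\leq720r\lambda$. As $n^2\leq2^n$ for $n\geq4$, we have
$\lambda\leq2K^{2/n}$. It follows that $K^{(n-2)/n}\leq1440r$, which contradicts
the choice of $K$.
\end{proof}

In \cite{JM}, the lower bound is taken from the corresponding result for paths.
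For cycles there is a quick direct argument that covers every $n$.

\begin{theorem}\label{evenlower}
For every $r\geq2$ and every even $n\geq4$, we have $\hat{R}(C_n,r)>r^2n/50$.
\end{theorem}
\begin{proof}
Let $e(G)\leq r^2n/50$ and put $q=\lfloor r/2\rfloor$. Since $q(q+1)\geq3r^2/16$
and $n-2\geq n/2$, we have $e(G)\leq q(q+1)(n-2)/4$. So at most $q(n/2-1)$
vertices have degree greater than $q$. Split them into sets $A_1,\ldots,A_q$ of
size less than $n/2$. Color each edge that meets one of these sets with the least
$i$ such that it meets $A_i$. There is no $C_n$ of color $i$, because $n/2$
vertices are needed to meet all edges of $C_n$.

The uncolored edges form a graph of maximum degree at most $q$. Order its
vertices, and at each vertex give distinct colors from $\{q+1,\ldots,2q\}$ to the
edges that lead to earlier vertices. Every cycle of this graph has two different
colors at its last vertex. Hence $G\not\longrightarrow(C_n)_r$.
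\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Multicolor size-Ramsey number of odd cycles}
We turn to \eqref{newodd} and start with the lower bound. It uses the classical
decomposition of the complete graph on $2^{r-1}$ vertices into $r-1$ bipartite
graphs (see \cite{BE}).

\begin{theorem}\label{oddlower}
For every $r\geq2$ and every odd $n\geq3$, we have $\hat{R}(C_n,r)>4^rn/50$.
\end{theorem}
\begin{proof}
Let $e(G)\leq4^rn/50$ and put $q=2^{r-2}$. Since $n-1\geq2n/3$, we have
$e(G)\leq q^2(n-1)/2$. So at most $q(n-1)$ vertices have degree at least $q$.
Split them into $q$ sets of size less than $n$, and split the other vertices
greedily into $q$ independent sets. None of these $2^{r-1}$ sets contains a copy
of $C_n$.

Index the sets by the binary strings of length $r-1$. Give color $r$ to the edges
inside the sets, and color an edge between two sets with the first position in
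which their strings differ. Each of the colors $1,\ldots,r-1$ forms a bipartite
graph, so no color contains $C_n$.
\end{proof}

For short cycles, a complete host graph is good enough. The following crude
estimate is weaker than the one in \cite{BE}, and we include the standard proof.

\begin{lemma}\label{short}
For every $r\geq1$ and $n\geq3$, we have $R(C_n,r)\leq(rn)^r$.
\end{lemma}
\begin{proof}
We use induction on $r$, the case $r=1$ being clear. Let $r\geq2$, and suppose
that the complete graph on $M=(rn)^r$ vertices is $r$-edge colored with no
monochromatic $C_n$. A fixed vertex is joined in one color, say red, to a set $W$
of at least $\lceil(M-1)/r\rceil=M/r$ vertices. The red graph on $W$ has no path
on $n-1$ vertices. So each of its non-empty subgraphs has a vertex of degree less
than $n$, and hence its chromatic number is at most $n$. Therefore some
$M/(rn)\geq((r-1)n)^{r-1}$ vertices of $W$ span no red edge, contrary to the
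induction hypothesis.
\end{proof}

For long cycles, we apply Lemma~\ref{large}(ii) once for each color.

\begin{theorem}\label{odd}
Let $r\geq2$, and let $n\geq3$ be odd. If $n<10r^2$, then
$\hat{R}(C_n,r)\leq(10r^3)^{2r}$. If $n\geq10r^2$, then
$\hat{R}(C_n,r)=O(r^34^r)n$.
\end{theorem}
\begin{proof}
The first statement follows from \eqref{trivial} and Lemma~\ref{short}. Now let
$n\geq10r^2$, and let $G$, $N$ and $p$ be as in Lemma~\ref{host} with
$K=1000r2^r$. Then $e(G)\leq5K^2(\ln K)n=O(r^34^r)n$. Put $\lambda=N^{2/n}$. The
function $(Kx)^{1/x}$ is decreasing for $x\geq1$. Using also $10^4\leq100^r$ and
$r^3\leq3^r$, we get
\[
\lambda^r=(Kn)^{2r/n}\leq\big(10^4r^32^r\big)^{1/(5r)}\leq600^{1/5}<4.
\]

Suppose that $G$ has an $r$-edge coloring with no monochromatic $C_n$, and let
$G^j$ be the spanning subgraph formed by the edges of color $j$. Put $U_0=V(G)$.
For $j=1,\ldots,r$ in turn, Lemma~\ref{large}(ii) applied to $G^j[U_{j-1}]$ gives
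a set $U_j\subseteq U_{j-1}$ such that $G^j[U_j]$ is thin and
$|U_j|\geq|U_{j-1}|/(2\lambda)$. Then
\[
|U_r|\geq\frac{Kn}{(2\lambda)^r}\geq250rn.
\]
Choose $U\subseteq U_r$ with $|U|=250rn$. All the graphs $G^1[U],\ldots,G^r[U]$
are thin, so \eqref{density} and \eqref{thinbound} give
\[
p|U|^2/5\leq e_G(U)\leq r\cdot36pn|U|.
\]
This means that $|U|\leq180rn$, a contradiction. Hence $G\longrightarrow(C_n)_r$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}
\small

\bibitem{ACJMR} M. Axenovich, W. Cames van Batenburg, O. Janzer, L. Michel and
M. Rundstr\"om, An improved upper bound for the multicolour Ramsey number of odd
cycles, arXiv:2510.17981.

\bibitem{Beck} J. Beck, On size Ramsey number of paths, trees, and circuits. I,
\textit{J. Graph Theory} 7 (1983), 115--129.

\bibitem{BLS} C. Beke, A. Li and J. Sahasrabudhe, The multicolour size Ramsey
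number of a path, preprint.

\bibitem{BKS} I. Ben-Eliezer, M. Krivelevich and B. Sudakov, The size Ramsey
number of a directed path, \textit{J. Combin. Theory Ser. B} 102 (2012),
743--755.

\bibitem{BE} J. A. Bondy and P. Erd\H{o}s, Ramsey numbers for cycles in graphs,
\textit{J. Combin. Theory Ser. B} 14 (1973), 46--54.

\bibitem{BS} J. A. Bondy and M. Simonovits, Cycles of even length in graphs,
\textit{J. Combin. Theory Ser. B} 16 (1974), 97--105.

\bibitem{BDS} D. Brada\v{c}, N. Dragani\'c and B. Sudakov, Effective bounds for
induced size-Ramsey numbers of cycles, arXiv:2301.10160.

\bibitem{DeB} L. DeBiasio, A note on the multicolor size-Ramsey numbers of
connected graphs, arXiv:2404.05856.

\bibitem{DP} A. Dudek and P. Pra\l at, On some multicolor Ramsey properties of
random graphs, \textit{SIAM J. Discrete Math.} 31 (2017), 2079--2092.

\bibitem{EFRS} P. Erd\H{o}s, R. J. Faudree, C. C. Rousseau and R. H. Schelp, The
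size Ramsey number, \textit{Period. Math. Hungar.} 9 (1978), 145--161.

\bibitem{EFRScycle} P. Erd\H{o}s, R. J. Faudree, C. C. Rousseau and R. H. Schelp,
On cycle-complete graph Ramsey numbers, \textit{J. Graph Theory} 2 (1978),
53--64.

\bibitem{GHM} J. Gao, Q. Huo and J. Ma, A strengthening on odd cycles in graphs
of given chromatic number, \textit{SIAM J. Discrete Math.} 35 (2021),
2317--2327.

\bibitem{GH} A. Gir\~ao and Z. Hunter, Monochromatic odd cycles in edge-coloured
complete graphs, arXiv:2412.07708.

\bibitem{HKL} P. E. Haxell, Y. Kohayakawa and T. \L uczak, The induced
size-Ramsey number of cycles, \textit{Combin. Probab. Comput.} 4 (1995),
217--239.

\bibitem{JLR} S. Janson, T. \L uczak and A. Ruci\'nski, \textit{Random Graphs},
Wiley, New York, 2000.

\bibitem{JKOP} R. Javadi, F. Khoeini, G. R. Omidi and A. Pokrovskiy, On the
size-Ramsey number of cycles, arXiv:1701.07348.

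\bibitem{JM} R. Javadi and M. Miralaei, Multicolor size-Ramsey number of cycles,
arXiv:2106.16023.

\bibitem{Kri} M. Krivelevich, Long cycles in locally expanding graphs, with
applications, \textit{Combinatorica} 39 (2019), 135--151.

\bibitem{Ver} J. Verstra\"ete, On arithmetic progressions of cycle lengths in
graphs, \textit{Combin. Probab. Comput.} 9 (2000), 369--373.

\bibitem{WW} L. Wang and X. Wang, The multicolour size--Ramsey number of an even
cycle, arXiv:2608.30481.

\end{thebibliography}
\end{document}
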